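# Cooperation with an Untrusted Relay: Code-Dependent Couplings and Syndrome Forwarding

Claude

*Autonomous unpublished manuscript*

**Abstract**

A source sends a confidential message with the help of a relay that has an orthogonal link to the destination and must learn nothing about the message. We improve both the upper bound and the achievable rate of He and Yener for this model. The upper bound uses a coupling of the two receivers that depends on the code. For the Gaussian channel it has a closed form for all gains, powers and noise correlations, and it is strictly tighter than the earlier bound unless the channel is physically degraded in one direction or the other. Together with a scheme in which the relay forwards a syndrome, it determines the secrecy capacity to within 0.085 bit when the direct link is the stronger one, and to within 0.293 bit in all cases. For independent noises and source-relay gain $a\ge1$, one relayed bit yields at most $1/a^2$ secret bits. At low relay rates this constant is exact for $a=1$ and asymptotically exact as $a\to\infty$. Gaussian compress-and-forward misses it by a factor of at least two in the first case and by an unbounded factor in the second.

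## I. Introduction

In the wiretap channel [2], [3], the eavesdropper is an outsider. An untrusted relay is an eavesdropper that also carries part of the traffic. This model is due to Oohama [4]. He and Yener [1] showed that such a relay can raise the secrecy rate when its link to the destination is orthogonal. They obtained an achievable rate from compress-and-forward, and an upper bound [1, Theorem 5] by separating the relay from the eavesdropper. To our knowledge these have remained the best bounds for the model.

Without a secrecy constraint, the cut-set bound has since been improved by geometric methods [5], reverse hypercontractivity [6], optimal transport [7] and auxiliary random variables [8]. One cannot simply subtract the relay's mutual information from these bounds, because the source may randomize its input in a way that is matched to the relaying function. We will see that this kind of randomization is useful when the relay hears the source better than the destination does.

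Our converse starts from the following observation. Reliability depends on the joint law of the message, the destination's signal and the relay's transmission. Secrecy depends on the joint law of the message and the relay's signal. The two signals may therefore be coupled anew *after conditioning on the codeword and on what the relay has sent*. This tightens the first term of [1, Theorem 5], and a penalty term of the kind used in [8] tightens the second. The Gaussian evaluation requires a transportation inequality that extends the one in [7] to correlated noises.

On the achievability side, we let the secret be a linear hash of the input and ask the relay to forward the same hash of its own estimate. The algebraic idea goes back to Körner and Marton [9] and underlies compute-and-forward [10]. Modulo operations have been used with untrusted relays in the presence of cooperative jamming [11], [12], and without secrecy for correlated noises [13].

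We do not obtain the exact secrecy capacity for general parameters. Section VII states what remains open.

Section II describes the model. Section III gives the achievable rates. Section IV contains the upper bounds and the approximation of the Gaussian secrecy capacity. Section V treats relay links of low rate, and Section VI the Cover-Kim channel. The longer proofs are in the appendices.

Rates are in nats unless bits are specified. We write $C(x)=\frac12\ln(1+x)$ and $[x]^+=\max\{x,0\}$. Differential entropy is $h$ and binary entropy is $h_b$.

## II. The Channel Model and Its Gaussian Case

We consider the class [1, (16)]. The source input $X$ reaches the destination as $Y$ and the relay as $Z$ through a memoryless channel $p(y,z|x)$. These outputs are $Y_D$ and $Y_r$ in [1]. The relay has a separate memoryless link of capacity $R_0>0$ to the destination. Both the source and the relay may randomize. If $M$ denotes the whole output of the relay link and $W$ the uniform message, then

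$$(W,X^n,Y^n)-Z^n-M,\qquad I(Z^n;M)\le nR_0. \tag{1}$$

The secrecy capacity $C_s$ is the supremum of rates at which $W$ can be reliably decoded from $(Y^n,M)$ while $I(W;Z^n)/n\to0$. Giving the eavesdropper the relay's transmitted signal as well changes nothing [1, Remark 11].

Alphabets are finite except in the Gaussian case, which is

$$Y=X+N,\qquad Z=aX+N',\qquad \frac1n\sum_{i=1}^nE[X_i^2]\le P. \tag{2}$$

Here $P>0$, and $N,N'$ are jointly Gaussian with zero mean, unit variance and correlation $\rho$. Gaussian Model 2 of [1] is the case $\rho=0$, and the Cover-Kim channel is the case $\rho=-1$. We assume $|\rho|<1$ except in Section VI. Define

$$D_1=1+P,\qquad D_2=1+a^2P,\qquad B=\frac{D_1D_2-(aP+\rho)^2}{1-\rho^2},$$

and let $D_+$ and $D_-$ be the larger and the smaller of $D_1,D_2$. Note that

$$B-D_1=\frac{P(a-\rho)^2}{1-\rho^2},\qquad B-D_2=\frac{P(1-a\rho)^2}{1-\rho^2}. \tag{3}$$

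Without the relay link the secrecy capacity is $C_w=\frac12\ln(D_+/D_2)$ [14]. With an unlimited link it is $C_\infty=\frac12\ln(B/D_2)$. Our results are expressed through

$$\xi=e^{2R_0}-1,\qquad \eta=\frac{B}{D_+}-1,\qquad \zeta=1-\frac{D_-}{D_+}. \tag{4}$$

For the Gaussian relay link of [1], $\xi=b^2P_r$. By (3), $\eta=0$ exactly when $\rho=a$ or $a\rho=1$. These are the two physically degraded cases.

In this notation the upper bound of [1, Theorem 5], whose term in $\eta$ comes from [4], reads

$$C_s\le C_w+C(\min\{\xi,\eta\}). \tag{5}$$

## III. Achievable Secrecy Rates

A *block scheme* of length $m$ consists of a pair $(U,X^m)$ with $U-X^m-(Y^m,Z^m)$ and a description $L$ generated, possibly at random, from $Z^m$ alone. Both $U$ and $L$ take finitely many values. The *gain*, *cost* and, in the Gaussian case, *energy* of the scheme are

$$\mathsf g=I(U;Y^m,L)-I(U;Z^m),\qquad \mathsf c=I(L;Z^m|Y^m),\qquad \mathsf e=E\|X^m\|^2.$$

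The following is [1, Theorem 1 and Remark 4], applied to the $m$-fold channel.

*Lemma 1 ([1]):* If $\mathsf c<mR_0$, and $\mathsf e\le mP$ in the Gaussian case, then $C_s\ge\mathsf g/m$.

All three quantities add when independent blocks are concatenated. Concatenating copies of a scheme with silent symbols therefore gives, for the Gaussian channel and $\mathsf g>0$,

$$C_s\ge\mathsf g\cdot\min\{1/m,\ P/\mathsf e,\ R_0/\mathsf c\}. \tag{6}$$

Jointly Gaussian $U$ and $L$ are covered by quantization. Take $m=1$, $U=X\sim\mathcal N(0,P)$, and let $L$ be $Z$ plus Gaussian noise of variance $\mathrm{Var}(Z|Y)/\xi$. Since $\mathrm{Var}(Z|Y)=(1-\rho^2)B/D_1$, this gives the Gaussian compress-and-forward rate

$$R_{CF}=\frac12\ln\frac{D_1B(1+\xi)}{D_2(B+\xi D_1)}. \tag{7}$$

For $\rho=0$ this is [1, Corollary 2] at full power. A different choice of block scheme gives a new single-letter rate.

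*Theorem 1:* Let $A,A'$ take values in a finite field $\mathbb F$. Suppose that $A-X-(Y,Z)$, that $A'$ is generated from $Z$ alone, and that $X$ meets the power constraint if there is one. If $R_0>H(A|Z)-H(A'|Z)$, then

$$C_s\ge H(A|Z)-H(A-A'|Y). \tag{8}$$

*Proof:* Take $m$ i.i.d. copies. Let $\ell=\lfloor mH(A|Z)/\ln|\mathbb F|\rfloor$, and let $\Gamma$ be a uniformly random $\ell\times m$ matrix over $\mathbb F$. Two distinct vectors have the same image with probability $|\mathbb F|^{-\ell}$. For $S\in\{A,A'\}$, Jensen's inequality and the law of large numbers give the usual hashing estimate

$$H(\Gamma S^m|Z^m,\Gamma)\ge-E\ln\left(p(S^m|Z^m)+|\mathbb F|^{-\ell}\right)\ge m\min\{H(S|Z),H(A|Z)\}-o(m).$$

For every fixed matrix, $H(\Gamma S^m|Z^m)$ is at most $m\min\{H(S|Z),H(A|Z)\}$. Hence a single matrix satisfies both lower bounds up to $o(m)$. Fix it, and put $U=\Gamma A^m$ and $L=\Gamma A'^m$. Then

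$$\mathsf c\le\ell\ln|\mathbb F|-H(L|Z^m)\le m[H(A|Z)-H(A'|Z)]^++o(m).$$

Since $U-L$ is a function of $A^m-A'^m$,

$$\mathsf g=H(U|Z^m)-H(U|Y^m,L)\ge mH(A|Z)-mH(A-A'|Y)-o(m).$$

Lemma 1 completes the proof. ∎

*Corollary 1:* For the Gaussian channel,

$$C_s\ge-\tfrac12\ln\left(e^{-2C_\infty}+e^{-2R_0}\right). \tag{9}$$

*Proof:* Let $X\sim\mathcal N(0,P)$, so that $\mathrm{Var}(X|Z)=P/D_2$ and $\mathrm{Var}(X|Y,Z)=P/B$. Write $E[X|Y,Z]=k_1Y+k_2Z$, and let $Q\sim\mathcal N(0,q)$ be independent of everything else. Apply Theorem 1 to

$$A=\lfloor X/\Delta\rfloor,\qquad A'=\lfloor(k_2Z+Q)/\Delta\rfloor,$$

reduced modulo a prime. As the prime grows, the entropies converge to those of the integer variables. As $\Delta\to0$,

$$H(A|Z)+\ln\Delta\to\tfrac12\ln(2\pi eP/D_2),\qquad H(A'|Z)+\ln\Delta\to\tfrac12\ln(2\pi eq).$$

If $\Theta$ is independent and uniform on $[0,1)$, then $\Delta(A-A'+\Theta)$ is within $2\Delta$ of $X-k_2Z-Q$. Subtracting $k_1Y$ and using the Gaussian entropy bound,

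$$H(A-A'|Y)+\ln\Delta=h(\Delta(A-A'+\Theta)|Y)\le\tfrac12\ln\big(2\pi e(P/B+q)\big)+o(1).$$

Finally let $q$ decrease to $Pe^{-2R_0}/D_2$. ∎

*Remark 1:* The rate (9) exceeds (7) exactly when $1/D_1>1/D_2+1/B$. This holds, for example, whenever $D_2>2D_1$. □

## IV. Upper Bound for the Secrecy Rate

### A. The Code-Dependent Coupling

*Theorem 2:* The secrecy capacity satisfies

$$C_s\le\sup_{p(x)p(v|x,z)}\min\left\{\begin{array}{l}\inf\limits_{\tilde Y}I(X,V;\tilde Y|Z)\\[1mm] R_0+\inf\limits_{Y_e}I(X;Y|Y_e)-I(V;Z|X,Y)\end{array}\right\}. \tag{10}$$

Here $\tilde Y$ ranges over all variables, jointly distributed with $(X,V,Z)$, for which $(X,V,\tilde Y)$ has the law of $(X,V,Y)$. The variable $Y_e$ ranges over additional channel outputs whose law given $X$ is that of $Z$. In the Gaussian case, $E[X^2]\le P$ and $V$ takes values in a Euclidean space.

*Proof:* Fix a code. Let $T$ be independent and uniform on $\{1,\dots,n\}$, and put

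$$O_i=(Y^{i-1},Z_{i+1}^n),\qquad \Omega=(W,X^n),\qquad S=(T,M,O_T),\qquad V=(S,\Omega),$$

and $(X,Y,Z)=(X_T,Y_T,Z_T)$. By memorylessness and (1), $Y_i$ is independent of $(\Omega,O_i,M)$ given $(X_i,Z_i)$. Thus $V-(X,Z)-Y$.

By Fano's inequality and secrecy, an achievable rate $R$ satisfies $nR\le G+o(n)$, where

$$G=I(W;Y^n,M)-I(W;Z^n).$$

We show that $G/n$ is at most each term of (10).

For the first term, (1) gives $I(W;Z^n)=I(W;Z^n,M)$. Replacing $Z_i$ by $Y_i$ one coordinate at a time, as in [3],

$$G=\sum_{i=1}^n\big[I(W;Y_i|M,O_i)-I(W;Z_i|M,O_i)\big]=n\big[I(W;Y|S)-I(W;Z|S)\big].$$

Both $W$ and $S$ are functions of $V$, so $Y$ may be replaced by any admissible $\tilde Y$. Therefore

$$G/n=I(W;\tilde Y|S)-I(W;Z|S)\le I(W;\tilde Y|Z,S)\le I(X,V;\tilde Y|Z).$$

For the second term, write $G=I(W;Y^n)-I(W;Z^n)+I(W;M|Y^n)$. As in [1],

$$I(W;Y^n)-I(W;Z^n)\le I(X^n;Y^n|Y_e^n)\le nI(X;Y|Y_e).$$

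By (1),

$$I(W;M|Y^n)\le I(\Omega;M|Y^n)=I(Z^n;M|Y^n)-I(Z^n;M|\Omega,Y^n),$$

and $I(Z^n;M|Y^n)\le nR_0$. The last term telescopes:

$$\begin{aligned}I(Z^n;M|\Omega,Y^n)&=I(M;Z^n|\Omega)-I(M;Y^n|\Omega)\\&=\sum_i\big[I(M;Z_i|\Omega,O_i)-I(M;Y_i|\Omega,O_i)\big]\\&\overset{(a)}=\sum_iI(M;Z_i|\Omega,O_i,Y_i)\overset{(b)}=nI(V;Z|X,Y).\end{aligned}$$

Step $(a)$ uses $I(M;Y_i|\Omega,O_i,Z_i)=0$. Step $(b)$ uses the independence of $(Y_i,Z_i)$ and $(\Omega,O_i)$ given $X_i$. ∎

*Remark 2:* The choice $\tilde Y=Y$ turns the first term into $I(X;Y|Z)$. Dropping $I(V;Z|X,Y)$ from the second then gives [1, Theorem 5]. This penalty measures the link rate spent on describing noise, and it appears without secrecy in [8, Proposition 1]. The new ingredient is the infimum over $\tilde Y$. □

### B. The Gaussian Case

The next lemma provides a good coupling whenever the penalty is small. It says that among all side information $V$ with a given penalty, Gaussian side information is the worst.

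*Lemma 2:* Let $V-N'-N$ and $I(V;N'|N)\le\lambda$, where $\lambda>0$ and $V$ takes values in a Euclidean space. Define $\sigma,\tau>0$ by

$$\tau^2=\rho^2\sigma^2+1-\rho^2=e^{2\lambda}\sigma^2. \tag{11}$$

For $r\in[0,1)$ put

$$c=\rho(1-\sigma^2)+r\sigma\tau,\qquad t=\frac{r}{(1-r^2)\sigma\tau}. \tag{12}$$

Then there is a variable $\tilde N$ such that $(V,\tilde N)$ has the law of $(V,N)$ and

$$h(\tilde N|N',V)+t\big(E[\tilde NN']-c\big)\ge\tfrac12\ln\big(2\pi e\tau^2(1-r^2)\big). \tag{13}$$

*Proof:* See Appendix A. ∎

For $\rho=0$, Lemma 2 is the conditional transportation inequality of Bai, Wu and Özgür [7]. We can now state the main result.

*Theorem 3:* For all $a$, $P$, $R_0$ and $|\rho|<1$,

$$C_s\le\overline C:=C_w+C\!\left(\frac{\xi\eta}{\xi+\eta+\zeta}\right). \tag{14}$$

*Proof:* See Appendix B. ∎

*Remark 3:* If $\eta=0$, then $C_s=C_w$. If $\eta>0$, then (14) is strictly smaller than (5). In that case no finite link achieves $C_\infty$, and (9) and (14) give $C_\infty-C_s=\Theta(e^{-2R_0})$ as $R_0\to\infty$. □

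*Remark 4:* For $\rho=0$ and $|a|\le1$, the expression (14) is the bound of [5], [8] on the ordinary capacity, less $C(a^2P)$. For $|a|>1$ such a subtraction is not valid. It can give a negative number, whereas Theorem 5 below shows that $C_s>0$. □

### C. The Gap to the Secrecy Capacity

*Theorem 4:* Let $s=\xi+\eta$. Then

$$0\le\overline C-C_s\le\begin{cases}C\!\left(\dfrac{s}{(2+s)^2}\right)\le\dfrac12\ln\dfrac98,&|a|\le1,\\[3mm] C\!\left(\min\left\{\dfrac s4,\dfrac2{2+s}\right\}\right)\le\dfrac12\ln\dfrac32,&|a|>1.\end{cases} \tag{15}$$

The two constants are less than 0.085 bit and 0.293 bit.

*Proof:* Put $\Pi=\xi\eta\le s^2/4$. Since $\zeta\ge0$,

$$e^{2(\overline C-C_w)}\le\frac{s+\Pi}{s}\le1+\frac s4.$$

By (7) for $|a|\le1$ and (9) for $|a|>1$,

$$e^{2(C_s-C_w)}\ge\frac{1+s+\Pi}{j+s},$$

with $j=1$ and $j=2$ respectively. The ratio $(s+\Pi)/(1+s+\Pi)$ increases with $\Pi$, so

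$$e^{2(\overline C-C_s)}\le\frac{(4+s)(j+s)}{(2+s)^2}.$$

This equals $1+s/(2+s)^2$ for $j=1$ and $1+2/(2+s)$ for $j=2$. The bound $C(s/4)$ follows from $C_s\ge C_w$. Both expressions in (15) are largest at $s=2$. ∎

*Remark 5:* The gap tends to zero as $\xi+\eta\to\infty$, uniformly in the other parameters. For instance, when $\xi=\eta\to\infty$, which corresponds to strongly correlated noises, (14) is asymptotically exact while (5) is too large by half a bit. □

## V. Relay Links of Low Rate

An additive gap says little when the rates themselves are small. In this section we take $\rho=0$ and $a\ge1$. Then $C_w=0$, so all secrecy is due to the relay. The number of secret bits per relayed bit is

$$\kappa(a)=\liminf_{R_0\to0}\frac{C_s}{R_0}.$$

The bound (5) gives only $\kappa(a)\le1$.

*Theorem 5:* Let $\rho=0$ and $a\ge1$.

1) For all $P$ and $R_0$,

$$\frac1{12a^2}\min\left\{1,\ a^2P,\ \frac{2R_0}{\ln(8a^2)}\right\}\le C_s\le\frac{\min\{1-e^{-2R_0},\ a^2P\}}{2a^2}\le\frac{R_0}{a^2}. \tag{16}$$

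2) If $a=1$, then for each $P$, $C_s=R_0-\Theta(R_0^2)$ as $R_0\to0$. In particular $\kappa(1)=1$.

3) For each $P$, $a^2\kappa(a)\to1$ as $a\to\infty$. Moreover, there is an absolute constant $c_0>0$ with $c_0\le a^2\kappa(a)\le1$ for all $a\ge1$.

*Proof:* Here $\eta=P/(1+a^2P)$ and $\eta+\zeta=a^2\eta<1$. Hence

$$\frac{\xi\eta}{\xi+\eta+\zeta}\le\min\left\{\frac{\xi}{a^2(1+\xi)},\ P\right\}.$$

With $C(x)\le x/2$, Theorem 3 gives the upper bounds in (16).

For the lower bound, use the scheme of (7) with power $1/a^2$ and cost $\frac12\ln(8a^2)$. Then $D_2/B=1-1/(2a^2+1)$ and $D_2/D_1\le2$, so

$$2\mathsf g\ge1-e^{-2\mathsf g}\ge\frac1{8a^2}\left(\frac{8a^2-1}{2a^2+1}-1\right)\ge\frac1{6a^2}.$$

Now (6) proves part 1.

The converse in part 2 follows from (16), since $(1-e^{-2R_0})/2=R_0-R_0^2+O(R_0^3)$. Achievability is proved in Appendix C.

Appendix D proves $a^2\kappa(a)\ge1-o(1)$, uniformly in $P$. Together with (16), which also covers bounded $a$, this gives part 3. ∎

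*Remark 6:* Gaussian compress-and-forward cannot achieve these slopes. For $a=1$, (7) is at most $C(\xi/(\xi+2))\le R_0/2$. For $a>1$, it is positive only if $\xi>(a^2-1)B/D_1$, which forces $R_0>\ln a$. It never exceeds $1/(2a^2)$, so $R_{CF}\le R_0/(2a^2\ln a)$. These bounds are linear in $R_0$ and do not involve $P$. They therefore remain valid under power control and time sharing. □

## VI. The Cover-Kim Deterministic Relay Channel

For the channel $Y=X+N$, $Z=aX-N$ of [15], the secrecy capacity was found in [1] when the direct link is at least as strong as the source-relay link. The remaining range needs only power control.

*Corollary 2:* For every $a\ne-1$,

$$C_s=R_0+[C(P)-C(a^2P)]^+.$$

*Proof:* The converse is [1, Theorem 7], and also follows from the second term of (10). For achievability let $X\sim\mathcal N(0,p)$ with $0<p\le P$. Then $\mathrm{Var}(Z|Y)>0$ and $\mathrm{Var}(Z|X,Y)=0$. The Gaussian description used for (7) therefore has $I(X;L|Y)=R_0$, and achieves $R_0+C(p)-C(a^2p)$, as in [1, Theorem 6]. Take $p=P$ if $|a|\le1$, and let $p\to0$ otherwise. ∎

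That the rate $R_0$ survives at vanishing power is known without secrecy; see [13]. An analogous result for a wiretap channel whose helper observes the noise is in [16].

## VII. Conclusion

Allowing the coupling of the receivers to depend on the code tightens the upper bound for the untrusted relay channel with an orthogonal link. Letting the relay forward a syndrome improves on Gaussian compress-and-forward when the relay is sufficiently strong. Together these results determine the Gaussian secrecy capacity to within 0.293 bit for all parameters. For independent noises, the upper bound also has the correct slope at $R_0=0$ when $a=1$, and asymptotically as $a\to\infty$.

The exact secrecy capacity for $|\rho|<1$ and $\eta>0$ remains open. So does the exact value of $\kappa(a)$ for $1<a<\infty$. For fixed $R_0$ and large $a$, the two sides of (16) still differ by a factor of order $\ln a$.

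## Appendix A
## Proof of Lemma 2

Write $h(N'|V)=\frac12\ln(2\pi e\sigma_0^2)$ and $h(N|V)=\frac12\ln(2\pi e\tau_0^2)$. The Markov condition gives

$$\ln(\tau_0/\sigma_0)=I(V;N')-I(V;N)=I(V;N'|N)\le\lambda.$$

The conditional entropy power inequality gives $\tau_0^2\ge\rho^2\sigma_0^2+1-\rho^2$. Comparing with (11), we obtain

$$\sigma_0\ge\sigma,\qquad\tau_0\ge\tau. \tag{17}$$

If $r=0$, take $\tilde N$ independent of $N'$ given $V$. From now on let $r>0$.

### A. The Case $\rho\le0$

We adapt the construction of [7]. For each value of $V$, let $f_0$ and $f_1$ be the increasing maps that send a standard Gaussian variable to the conditional laws of $N'$ and $N$. By the change of variables formula, their almost-everywhere derivatives satisfy $E\ln f_0'=\ln\sigma_0$ and $E\ln f_1'=\ln\tau_0$. The expectations are over $V$ and a standard Gaussian argument.

Let $G_0,G_1$ be standard Gaussian with correlation $r$, independent of $V$. Realize $N'=f_0(G_0)$ and set $\tilde N=f_1(G_1)$. Then

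$$h(\tilde N|N',V)\ge h(N|V)-I(G_0;G_1)\ge\tfrac12\ln\big(2\pi e\tau^2(1-r^2)\big).$$

Let $\varphi_\theta$ be the standard bivariate Gaussian density with correlation $\theta$. It is also the derivative in $\theta$ of the corresponding distribution function. Hoeffding's covariance identity therefore reads

$$\mathrm{Cov}(\tilde N,N'|V)=\int_0^r\!\iint\varphi_\theta(x,y)\,df_0(x)\,df_1(y)\,d\theta.$$

Discard the singular parts of the positive measures $df_0,df_1$, average over $V$, and apply Jensen's inequality. This gives

$$E\,\mathrm{Cov}(\tilde N,N'|V)\ge r\exp(E\ln f_0'+E\ln f_1')\ge r\sigma\tau.$$

Also $E[\tilde N|V]=\rho E[N'|V]$, and $E\big[E[N'|V]^2\big]\le1-\sigma_0^2\le1-\sigma^2$. Since $\rho\le0$, it follows that $E[\tilde NN']\ge c$. This proves (13).

### B. The Case $\rho>0$

We join the conditional laws of $\rho N'$ and $N$ by a diffusion whose marginals follow the heat flow. Bounding the cost of a coupling by the energy of such a path is an idea from the Schrödinger problem; see [19].

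*1) The time change.* Put

$$S_0=\rho^2\sigma^2,\quad S_1=\tau^2,\quad\gamma=r\rho\sigma\tau,\quad k=\frac{S_0S_1-\gamma^2}{\gamma}=\frac\rho t,\quad\alpha=S_0+S_1-2\gamma-k,$$

and

$$S(\theta)=(1-\theta)^2S_0+\theta(1-\theta)(2\gamma+k)+\theta^2S_1,\qquad0\le\theta\le1.$$

Since $(2\gamma+k)^2-4S_0S_1=k^2$,

$$\dot S^2=k^2+4\alpha S,\qquad\int_0^1\frac{d\theta}{S}=\frac1k\ln\frac{S_0S_1}{\gamma^2}. \tag{18}$$

Let $w(\theta)=S(\theta)-S_0$ and $w_1=w(1)=1-\rho^2$. We have

$$\dot S(0)=\gamma+S_0S_1/\gamma-2S_0\ge2\sqrt{S_0S_1}-2S_0>0.$$

Let $\theta_1\le1$ be the first time at which $w=w_1$. Because $S$ is quadratic, $\dot S>0$ on $[0,\theta_1)$ and $w\ge w_1$ on $[\theta_1,1]$.

*2) The energy estimate.* Let $p_w(\cdot|v)$ be the density of $\rho N'+\sqrt w\,G$ given $V=v$, where $G$ is an independent standard Gaussian variable. Let $J(w)$ be its Fisher information, averaged over $V$. At $w=w_1$ this is the conditional density of $N$. De Bruijn's identity gives

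$$\int_0^{w_1}J(w)\,dw\le2\big[h(N|V)-h(\rho N'|V)\big]\le2\lambda-2\ln\rho=\ln\frac{S_1}{S_0}.$$

Thus $g(w)=J(w)-1/(S_0+w)$ satisfies $\int_0^{w_1}g\le0$.

By the conditional form of Stam's inequality, $1/J(w)-w$ is nondecreasing. Hence there is $w_*\in[0,w_1)$ such that $g>0$ on $(0,w_*)$ and $g\le0$ on $(w_*,\infty)$.

On $[0,\theta_1)$, regard $\omega=(\dot S-k)^2/\dot S$ as a function of $w$. It is nondecreasing. Indeed, by (18), either $\dot S\ge k$ and $\dot S$ is nondecreasing, or $\dot S<k$ and $\dot S$ is decreasing. Therefore

$$\int_0^{\theta_1}(\dot S-k)^2g(w(\theta))\,d\theta=\int_0^{w_1}\omega g\,dw\le\omega(w_*)\int_0^{w_1}g\,dw\le0.$$

On $[\theta_1,1]$ we have $g(w(\theta))\le0$. Using (18), we conclude that

$$\frac1{8k}\int_0^1(\dot S-k)^2J(w(\theta))\,d\theta\le\frac1{8k}\int_0^1\frac{(\dot S-k)^2}{S}\,d\theta=\frac\alpha{2k}+\frac12\ln\frac{S_0}\gamma. \tag{19}$$

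*3) The coupling.* We use two published facts.

- The superposition principle [17, Theorem 2.5]. Suppose a weakly continuous curve of probability measures solves a Fokker-Planck equation whose coefficients are integrable along the curve. Then it is the curve of marginals of a solution of the associated martingale problem.
- The entropy bound for drifts [18, Proposition 1]. If $\mathcal B$ is a Brownian motion and $u$ is adapted, the relative entropy of the law of $\mathcal B+\int u\,d\theta$ with respect to Wiener measure is at most $\frac12E\int u^2d\theta$.

The densities $p=p_{w(\theta)}(x|v)$ satisfy

$$\partial_\theta p=\tfrac k2\,\partial_x^2p-\partial_x(up),\qquad u=\tfrac12(k-\dot S)\,\partial_x\ln p.$$

The left side of (19) equals $\frac1{2k}\int_0^1E[u^2]\,d\theta$, so $u$ is integrable. Treat $V$ as a coordinate that does not move. The first fact gives a process $d\Xi=u\,d\theta+\sqrt k\,d\mathcal B$ with these marginals. Realize $N'=\Xi_0/\rho$ and set $\tilde N=\Xi_1$.

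Apply the second fact given $(V,\Xi_0)$, and keep only the endpoint. The average relative entropy of the conditional law of $\tilde N$ with respect to $\mathcal N(\rho N',k)$ is then bounded by (19):

$$-h(\tilde N|N',V)+\frac12\ln(2\pi k)+\frac{1+\rho^2-2\rho E[\tilde NN']}{2k}\le\frac\alpha{2k}+\frac12\ln\frac{S_0}\gamma.$$

Since $k\gamma/S_0=\tau^2(1-r^2)$, $1+\rho^2-\alpha=k+2\rho c$ and $\rho/k=t$, this is (13).

## Appendix B
## Proof of Theorem 3

There is nothing to prove if $C_s\le C_w$, so let $C_w<R<C_s$. By Theorem 2 there is a pair $(X,V)$ for which both terms of (10) exceed $R$. Include $X$ in $V$. Since $X$ is independent of the noises, $V-N'-N$ and $I(V;Z|X,Y)=I(V;N'|N)$.

Choose $Y_e$ so that the weaker of $Y,Y_e$ is a physically degraded version of the stronger. Then $I(X;Y|Y_e)\le C_w$ [14], and the second term of (10) gives

$$0\le I(V;N'|N)<\lambda:=C_w+R_0-R. \tag{20}$$

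Define $\sigma,\tau$ by (11), so that $\sigma<1$, and put $b=aP+\rho(1-\sigma^2)$. Replacing $Z$ by $-Z$ changes the signs of $a$, $\rho$ and $b$ and leaves (14) unchanged. We may thus assume $b\ge0$.

### A. Choice of the Coupling

For $|r|<1$ define

$$F(r)=\frac{D_1D_2-(b+r\sigma\tau)^2}{\tau^2(1-r^2)}.$$

With $c$ as in (12), the numerator is $1-c^2+P(1+a^2-2ac)$. It is positive on $[-1,1]$, because $|c|<1$ there. The latter follows from

$$\big(1-|\rho|(1-\sigma^2)\big)^2-\sigma^2\tau^2=(1-|\rho|)^2(1-\sigma^2)>0.$$

Hence $F\to\infty$ at $\pm1$. Also $F(r)\le F(-r)$ for $r\ge0$. So $F$ attains its minimum $\mu_*$ at some $r\in[0,1)$. For this $r$, put

$$\beta=\frac{aP+c}{D_2},\qquad\nu=D_1-\frac{(aP+c)^2}{D_2}.$$

The condition $F'(r)=0$ says that $\beta/\nu=t$.

Take $\tilde N$ from Lemma 2. Then $\tilde Y=X+\tilde N$ is admissible in (10). Each of $\tilde N$ and $N'$ is independent of $X$, so

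$$E(\tilde Y-\beta Z)^2\le(1-\beta a)^2P+1+\beta^2-2\beta E[\tilde NN']=\nu-2\beta\big(E[\tilde NN']-c\big).$$

Bound $h(\tilde Y|Z)$ by the cross-entropy with $\mathcal N(\beta Z,\nu)$ and apply (13):

$$\begin{aligned}R<I(V;\tilde Y|Z)&\le\tfrac12\ln(2\pi e\nu)-t\big(E[\tilde NN']-c\big)-h(\tilde N|N',V)\\&\le\frac12\ln\frac{\nu}{\tau^2(1-r^2)}=\frac12\ln\frac{\mu_*}{D_2}.\end{aligned} \tag{21}$$

### B. Elimination of the Parameters

The polynomial $x\mapsto D_1D_2-(b+x)^2-\mu_*(\tau^2-x^2/\sigma^2)$ and its derivative both vanish at $x=r\sigma\tau$. Its discriminant is therefore zero, which gives

$$\tau^2\mu_*^2-(D_1D_2+\sigma^2\tau^2-b^2)\mu_*+\sigma^2D_1D_2=0.$$

Using $b=(aP+\rho)-\rho\sigma^2$ and $\tau^2-\sigma^2=(1-\rho^2)(1-\sigma^2)$, direct expansion shows that

$$D_1D_2+\sigma^2\tau^2-b^2=\sigma^2(D_1+D_2)+(\tau^2-\sigma^2)B.$$

Thus $\mu_*$ is a root of the convex quadratic

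$$\Phi(\mu)=(\mu-D_1)(\mu-D_2)-(e^{2\lambda}-1)\mu(B-\mu).$$

Since $B\ge D_+$, we have $\Phi(D_+)\le0$. By (21) and $R>C_w$, the number $\mu=D_2e^{2R}$ lies between $D_+$ and $\mu_*$. Hence $\Phi(\mu)\le0$.

By (20), $e^{2\lambda}\mu=D_+(1+\xi)$. Substituting this into $\Phi(\mu)\le0$ leaves the linear inequality

$$\mu\,(\xi D_++B-D_-)\le D_+\big((1+\xi)B-D_-\big).$$

In terms of (4), it reads $\mu/D_+\le1+\xi\eta/(\xi+\eta+\zeta)$. So $R\le\overline C$, and letting $R$ increase to $C_s$ proves (14).

## Appendix C
## Achievability in Part 2 of Theorem 5

We use a code whose rate equals the mutual information. With probability bounded away from zero, the relay decodes it while the destination lacks on the order of $\sqrt m$ nats. The relay then names the codeword. Given the codeword, its description has bounded entropy, so little link rate is wasted. Secrecy comes from the outer code of Lemma 1.

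### A. The Block Scheme

Let the codebook $\mathcal C$ have $K=\lceil e^{mC(1)}\rceil$ independent codewords $\mathbf x_j\sim\mathcal N(0,I_m)$. Let $U$ be a uniform index and $X^m=\mathbf x_U$. With $p_0$ the $\mathcal N(0,2I_m)$ density, put $\imath(\mathbf x;\mathbf z)=\ln\big(p(\mathbf z|\mathbf x)/p_0(\mathbf z)\big)$.

Let $L$ be the least $j$ with $\imath(\mathbf x_j;Z^m)>\ln K+2\ln m$, and let $L=0$ if there is none. By Markov's inequality, the probability that some $j\ne U$ passes the test is at most $m^{-2}$. So for large $m$,

$$H(L|U,\mathcal C)\le\ln3+m^{-2}\ln K\le2. \tag{22}$$

Since $a=1$, for each fixed codebook $I(U;Y^m)=I(U;Z^m)$. Therefore

$$\mathsf g=I(U;L|Y^m),\qquad\mathsf c=H(L|Y^m)\le\mathsf g+H(L|U).$$

### B. The Gain

The pair $\big(\imath(X^m;Z^m),\imath(X^m;Y^m)\big)$ is a sum of $m$ i.i.d. vectors with mean $(C(1),C(1))$. Their covariance is nonsingular, because the two coordinates are independent and nonconstant given the input. By the central limit theorem, the event

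$$\imath(X^m;Z^m)>\ln K+2\ln m,\qquad\imath(X^m;Y^m)<\ln K-2\sqrt m$$

has probability bounded away from zero.

Let $\Lambda=p(Y^m|\mathcal C)/p_0(Y^m)$. Then $\Pr(\Lambda<e^{-\sqrt m})\le e^{-\sqrt m}$, and $p(U|Y^m,\mathcal C)=e^{\imath(X^m;Y^m)}/(K\Lambda)$. Hence the event

$$\mathcal E=\{L=U,\ \ p(U|Y^m,\mathcal C)\le e^{-\sqrt m}\}$$

also has probability bounded away from zero. If $U$ and $L$ were independent given $(Y^m,\mathcal C)$, its probability would be at most $e^{-\sqrt m}$. Data processing for relative entropy gives, for some $c_1>0$ and all large $m$,

$$I(U;L|Y^m,\mathcal C)\ge\Pr(\mathcal E)\sqrt m-\ln2\ge4c_1\sqrt m.$$

The mean energy is $m$. Together with (22), this shows that some codebook satisfies

$$\mathsf g\ge c_1\sqrt m\,\big(1+H(L|U)+\mathsf e/m\big).$$

For this codebook, (6) yields

$$C_s\ge\min\left\{\frac{c_1\min\{1,P\}}{\sqrt m},\ R_0\left(1-\frac1{c_1\sqrt m}\right)\right\}.$$

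Choosing $m=\lfloor(c_1\min\{1,P\}/R_0)^2\rfloor$ gives $C_s\ge R_0-O(R_0^2)$.

## Appendix D
## Achievability in Part 3 of Theorem 5

Here $U$ is the parity of a long string of antipodal symbols, nearly all of which the relay receives reliably. The relay sends its belief about the parity and the position of one unreliable symbol. The destination then uses its own observation of that symbol.

### A. The Block Scheme

Fix $\delta\in(0,1/2)$ and let $d=\sqrt a$. All limits below are for $a\to\infty$. Let $\epsilon_1,\dots,\epsilon_m$ be independent uniform signs, and put

$$X_i=\epsilon_i/d,\qquad U=\prod_{i=1}^m\epsilon_i.$$

Then $Z_i=d\epsilon_i+N_i'$ and $E[\epsilon_i|Z^m]=\tanh(dZ_i)$. The signs are independent given $Z^m$.

The density of $Z_i$ is $e^{-d^2/2}\varphi(z)\cosh(dz)$, where $\varphi$ is the standard Gaussian density. By dominated convergence,

$$q:=E\,\mathrm{sech}^2(dZ_i)\sim\frac{\pi\varphi(0)e^{-d^2/2}}d,\qquad\Pr(|dZ_i|\le\delta)\sim\frac{2\sinh(\delta)\varphi(0)e^{-d^2/2}}d.$$

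Take $m=\lfloor\delta/q\rfloor$, so that $\ln m=a/2+O(\ln a)$. Let $T$ be the first index with $|dZ_i|\le\delta$, and let $T=0$ if there is none. Then

$$p_a:=\Pr(T\ne0)\to1-e^{-2\delta\sinh(\delta)/\pi}>0.$$

The description $L$ consists of $T$, the sign $S=\prod_{j\ne T}\mathrm{sgn}(Z_j)$, and $\lfloor a^3E[U|Z^m]\rfloor$. Its cost satisfies

$$\mathsf c\le H(L)\le p_a\,a/2+O(\ln a). \tag{23}$$

### B. The Gain

Since $L$ is a function of $Z^m$, we have $\mathsf g=I(U;Y^m|L)-I(U;Z^m|L)$. The posteriors of $U$ given $L$ and given $Z^m$ differ by at most $a^{-3}$. Hence

$$I(U;Z^m|L)\le h_b(a^{-3})=o(1/a). \tag{24}$$

In the rest of the argument, expectations are conditioned on $T\ne0$. Put $U'=SU$. Then

$$E[U'\epsilon_T|Z^m]=\prod_{j\ne T}|\tanh(dZ_j)|\ge1-\sum_{j\ne T}\mathrm{sech}^2(dZ_j).$$

Given $T$, each $Z_j$ with $j\ne T$ is either unconditioned or conditioned on $|dZ_j|>\delta$. Each term of the sum therefore has mean at most $q$, and $E[U'\epsilon_T]\ge1-\delta$.

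Both $|E[\epsilon_T|Z^m]|$ and $|E[U'|Z^m]|$ are at most $\delta$, and the same holds given $L$. Let $\Psi=E[U'|Y^m,L]-E[U'|L]$. Since $Y_T=\epsilon_T/d+N_T$ and the destination's noise is independent of the signs and of $Z^m$,

$$E[\Psi Y_T]=E\big[(U'-E[U'|L])Y_T\big]\ge\frac{1-\delta-\delta^2}d\ge\frac{1-2\delta}d.$$

Also $E[Y_T^2]=1+1/a$. The Cauchy-Schwarz inequality gives $E[\Psi^2]\ge(1-2\delta)^2/(a+1)$. Since $S$ and $T$ are part of $L$, Pinsker's inequality yields

$$I(U;Y^m|L)\ge\frac{p_a}2E[\Psi^2]\ge\frac{p_a(1-2\delta)^2}{2(a+1)}. \tag{25}$$

For fixed $a$ and any $P>0$, letting $R_0\to0$ in (6) gives $\kappa(a)\ge\mathsf g/\mathsf c$. By (23)-(25),

$$\liminf_{a\to\infty}a^2\kappa(a)\ge(1-2\delta)^2.$$

Letting $\delta\to0$ completes the proof.
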